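\documentclass[leqno]{article}
\usepackage{amsthm,amsmath,amssymb,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}
\newtheorem{example}{Example}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bD}{{\mathbb D}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bT}{{\mathbb T}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Div}{div}

\title{Univalence of quotients of weighted Bergman kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k$ be the Bergman kernel of a logarithmically subharmonic weight on the
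unit disc. It is known that $k$ has no zeros. We prove that its $2\times2$
minors have none either, apart from the trivial ones. Equivalently,
$k(\cdot,a)/k(\cdot,b)$ is univalent whenever $a\ne b$. The statement fails
for $3\times3$ minors, and for weights that miss logarithmic subharmonicity by
an arbitrarily small amount. As an application we settle the problem of the
mapping properties of one-point extremal functions, such as the quotient of
two canonical divisors of the Bergman space whose zero sets differ by one
point. These functions are always univalent, but their image need not be
star-shaped with respect to any point.
\end{abstract}

\section{Introduction}
In the Hardy space of the unit disc $\bD$, a zero at $a$ is divided out by the
conformal map $B_a(z)=(z-a)/(1-\ov az)$, and several zeros by a product of
such maps. The counterpart for the Bergman space $A^2$ was found by Hedenmalm
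\cite{H}, and extended to $A^p$ by Duren, Khavinson, Shapiro and Sundberg
\cite{DKSS}. Let $Z$ be a zero sequence for $A^2$ and let $I_Z$ be the
subspace of functions vanishing on it. The \emph{canonical divisor} $G_Z$ is a
unit vector spanning $I_Z\ominus zI_Z$. It vanishes exactly on $Z$, and
division by it does not increase the norm. For a single zero we have
\begin{equation}\label{flat}
  G_{\{a\}}=\mathrm{const}\cdot B_a(2+\ov aB_a),
\end{equation}
which maps $\bD$ conformally onto a star-shaped domain. Unlike Blaschke
products, canonical divisors do not multiply. The factor
$G_{Z\cup\{a\}}/G_Z$ which inserts a new zero depends on all the zeros already
present.

These factors are best studied in weighted spaces. The weight
$\omega=|G_Z|^2$ is logarithmically subharmonic. It is also
\emph{reproducing}, that is, $\int_\bD h\omega\,dA=h(0)$ for all polynomials
$h$, where $dA$ is normalized area measure. For any weight with these two
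properties, let $P^2(\omega)$ be the closure of the polynomials in
$L^2(\omega\,dA)$ and let $k$ be its reproducing kernel. The \emph{one-point
extremal function} $\varphi_a$ is a unit vector spanning
$(z-a)P^2(\omega)\ominus z(z-a)P^2(\omega)$. For $a\neq0$ it is given by
\[
  \varphi_a(z)=\mathrm{const}\cdot\Big(1-\frac{k(z,a)}{k(a,a)}\Big).
\]
If $Z$ is finite and $\omega=|G_Z|^2$, then $\varphi_a=G_{Z\cup\{a\}}/G_Z$ up
to a unimodular factor.

Extremal functions and weighted kernels of this kind were studied by Duren,
Khavinson and Shapiro \cite{DKS}. Hedenmalm, Jakobsson and Shimorin
\cite{HJS}, in their work on the biharmonic maximum principle, showed that
\begin{equation}\label{structure}
  k(z,w)=\frac{1-z\ov w\,l(z,w)}{(1-z\ov w)^2}
\end{equation}
with a positive definite kernel $l$. In particular $k$ has no zeros. The
operator theory behind \eqref{structure} was developed by Shimorin \cite{S1}
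and by McCullough and Richter \cite{MR}. The most precise general information
about $\varphi_a$ that we know of is due to Aleman and Richter \cite{AR}. They
proved that $|\varphi_a|\le3$, and that with a suitable normalization
$\varphi_a/B_a$ has real part greater than $1$. They also showed that a
canonical divisor with $n$ zeros is a product of $n$ starlike functions. More
on one-point extremal functions can be found in \cite{AHRS}. Formulas for the
kernel are available for radial weights \cite{S2,LW} and for weights
associated with finitely many zeros \cite{M}.

None of these results says whether the two geometric features of \eqref{flat}
survive. For a logarithmically subharmonic reproducing weight, the problem is
to decide whether
\begin{enumerate}[label=(\roman*)]
\item $\varphi_a$ is univalent in $\bD$,
\item $\varphi_a(\bD)$ is star-shaped.
\end{enumerate}
As far as we recall, this was put forward as a conjecture at the end of
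\cite{HJS}. We have not been able to check the original wording, so the
formulation above is our own.

We show that (i) is always true and that (ii) can fail. Assertion (i) is a
special case of a theorem which needs no normalization of the weight. We prove
in \S4.2 that for every logarithmically subharmonic weight
\begin{equation}\label{minor}
  k(z_1,a_1)k(z_2,a_2)\ne k(z_1,a_2)k(z_2,a_1),
  \qquad z_1\ne z_2,\ a_1\ne a_2 .
\end{equation}
Thus every quotient of two kernel functions is univalent, and so is Bergman's
representative coordinate $\partial_{\ov w}\log k(\cdot,w)$
(Theorem \ref{thm:kernel}). There is no room to spare in \eqref{minor}.
Already for $\omega=1$ the two sides become equal at certain points of the
unit circle $\bT$. Moreover, the result is not a consequence of
\eqref{structure}, since there are kernels of that form for which (i) is
false. These examples are given in \S4.3.

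The proof takes place on the circle. For a dense class of weights the kernel
continues across $\bT$, and we suppose that a combination $f$ of two kernel
functions with poles on $\bT$ has two zeros on $\bT$. This produces an
integral identity for $|f|^2\omega$, which we contradict with Green's formula.
The use of a nonnegative potential which is flat at the boundary goes back to
\cite{H,DKSS}, and it suffices when the zeros do not separate the poles. When
they do, we add a vector field to the potential and use the subharmonicity of
$\log\omega$ in full. The argument principle then carries the conclusion into
the disc.

Regarding (ii), we show that a new zero placed very close to $\bT$ turns the
tangent to the boundary of $\varphi_a(\bD)$ by a fixed angle at a nearby
point. Iterating this, we obtain for every $a\in\bD$ a finite set $Z$ such
that the image of $G_{Z\cup\{a\}}/G_Z$ is not star-shaped about any point
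(Theorem \ref{thm:star}). In particular, the starlike factors of \cite{AR}
cannot in general be taken to be the successive quotients in a prescribed
order.

Section 2 collects the tools. Section 3 treats kernels with poles on the
circle and is the core of the argument. The general theorem is derived in
Section 4 and applied to extremal functions in Section 5. The counterexample
to (ii) is constructed in Section 6.

\section{Preliminaries}

\subsection{Weights and kernels}
A function $\omega:\bD\to[0,\infty)$, not identically zero, is a
\emph{logarithmically subharmonic weight} if $\log\omega$ is subharmonic. Such
weights are locally bounded. The class is closed under sums, products,
positive powers and composition with non-constant analytic self-maps of $\bD$.
We shall use the elementary identity
\begin{equation}\label{square}
  \Delta\mu-2X\cdot\nabla\mu+|X|^2\mu
  =\mu\big(\Delta\log\mu+|\nabla\log\mu-X|^2\big),
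\end{equation}
valid for positive $C^2$ functions $\mu$ and vectors $X\in\bR^2$.

Let $A^2(\omega)$ be the space of analytic functions in $\bD$ with
$\|f\|^2=\int_\bD|f|^2\omega\,dA<\infty$. If $D\Subset\bD$ is the disc with
center $z$ and radius $r$, then the subharmonicity of $\log|f|$ and Jensen's
inequality give
\begin{equation}\label{eval}
  |f(z)|^2\le \frac1{r^{2}}\exp\Big(-\frac1{r^{2}}\int_D\log\omega\,dA\Big)
  \int_D|f|^2\omega\,dA .
\end{equation}
Hence $A^2(\omega)$ is a Hilbert space on which point evaluations are locally
uniformly bounded. For a reproducing kernel $k$ we write $k_a=k(\cdot,a)$.

\begin{definition}
A closed subspace $\cH\ne\{0\}$ of $A^2(\omega)$ is \emph{admissible} if
$z\cH\subset\cH$, and $f/(z-c)\in\cH$ whenever $c\in\bD$, $f\in\cH$ and
$f(c)=0$.
\end{definition}
The space $A^2(\omega)$ is admissible unless it is trivial. If $\omega$ is
integrable then $P^2(\omega)$ is admissible too. Indeed, if polynomials $f_n$
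converge to $f$ and $f(c)=0$, then $(f_n-f_n(c))/(z-c)$ converges to
$f/(z-c)$, uniformly near $c$ and in norm away from $c$. By repeated division,
the functions in an admissible space have no common zero.

For a kernel $k$ of a space of analytic functions on a disc $\Omega$, put
\[
  \cD_k(z_1,z_2;a_1,a_2)
  =\frac{\det[k(z_i,a_j)]_{i,j=1}^2}{(z_1-z_2)(\ov a_1-\ov a_2)} .
\]
This extends to an analytic function of $z_1,z_2,\ov a_1,\ov a_2$ on all of
$\Omega^4$.
\begin{definition}
The kernel $k$ is \emph{$2$-nondegenerate} if $\cD_k$ has no zeros in
$\Omega^4$.
\end{definition}
The property is unaffected if $k$ is multiplied by $G(z)\ov{G(w)}$, with $G$
analytic and zero-free.

\subsection{Limits of kernels}
The following standard device will let us pass from smooth weights to general
ones.
\begin{proposition}\label{prop:limit}
Let $\cH_j$ be Hilbert spaces of analytic functions on the discs $r_j\bD$,
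where $r_j\le1$ and $r_j\to1$, and assume that their kernels $k^j$ are locally
uniformly bounded. Let $\cH$ be an infinite-dimensional Hilbert space of
analytic functions on $\bD$ with kernel $k$. Suppose that:
\begin{enumerate}[label=(\alph*)]
\item $\limsup_j\|f\|_{\cH_j}\le\|f\|_\cH$ for all $f$ in a dense subset of
$\cH$,
\item if $\|f_j\|_{\cH_j}\le1$ and a subsequence of $(f_j)$ converges locally
uniformly to $f$, then $f\in\cH$ and $\|f\|_\cH\le1$.
\end{enumerate}
Then $k^j\to k$ locally uniformly. If every $k^j$ is $2$-nondegenerate, then
so is $k$.
\end{proposition}
\begin{proof}
Let $\Lambda$ be a finite linear combination of point evaluations. By (a),
$\liminf\|\Lambda\|_{\cH_j^*}\ge\|\Lambda\|_{\cH^*}$. The unit vectors at
which $\Lambda$ attains these norms form a normal family, so (b) gives
$\limsup\|\Lambda\|_{\cH_j^*}\le\|\Lambda\|_{\cH^*}$. By polarization
$k^j\to k$ pointwise, and by Montel's theorem locally uniformly. Hence
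$\cD_{k^j}\to\cD_k$ locally uniformly. We have $\cD_k(a,b;a,b)>0$ when $k_a$
and $k_b$ are linearly independent, so the last assertion follows from
Hurwitz's theorem.
\end{proof}

\subsection{Weights given by potentials}
Let $\sigma$ be a finite positive measure with compact support in $\bD$ and
total mass $\alpha$. Set
\[
  \omega_\sigma(z)=\exp\int\log|z-c|^2\,d\sigma(c).
\]
This weight is bounded, and it is bounded below near $\bT$. Therefore
$A^2(\omega_\sigma)=A^2$ with an equivalent norm. For $0\le t\le1$ let
$\sigma_t$ be the image of $\sigma$ under $c\mapsto tc$, and write the kernel
of $A^2(\omega_{\sigma_t})$ as
\[
  \frac{L_t(z,w)}{(1-z\ov w)^2}.
\]
Since $\omega_{\sigma_0}=|z|^{2\alpha}$, we have
\begin{equation}\label{L0}
  L_0(z,w)=1+\alpha(1-z\ov w).
\end{equation}
The next result is obtained by Carleman's method for area-orthogonal
polynomials \cite{C}. For atomic $\sigma$, compare \cite{M}.

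\begin{proposition}\label{prop:cont}
The function $L_t$ extends analytically in $(z,\ov w)$ to a neighborhood of
$\ov\bD\times\ov\bD$, and $L_t(\xi,\xi)=1/\omega_{\sigma_t}(\xi)$ for
$\xi\in\bT$. The map $t\mapsto L_t$ is continuous from $[0,1]$ into
$C(\ov\bD\times\ov\bD)$.
\end{proposition}
\begin{proof}
Take $t=1$ first. Choose $r<\varrho<1$ such that the support of $\sigma$ lies
in $r\bD$. For $|z|\ge r$ we have $\omega_\sigma=|z|^{2\alpha}|E|^2$, where
\[
  E(z)=\exp\int\log(1-c/z)\,d\sigma(c),\qquad
  \frac1{E(z)}=\sum_{j\ge0}e_jz^{-j},\qquad \sum_{j\ge0}|e_j|r^{-j}<\infty .
\]
Let $\pi_n=\sum_{j\le n}e_jz^{n-j}$, a monic polynomial of degree $n$. Then
$|\pi_n|\le Cr^n$ for $|z|\le r$. For $|z|\ge r$ we have
$E\pi_n=z^n+\varepsilon_n$, where $|\varepsilon_n|\le Cr^n$ and the Laurent
series of $\varepsilon_n$ contains only negative powers. Integrating
separately over $|z|<r$ and $r<|z|<1$, we get
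\[
  \int_\bD\pi_m\ov{\pi_n}\,\omega_\sigma\,dA
  =\frac{\delta_{nm}}{n+1+\alpha}+O(r^{n+m}).
\]
So the Gram matrix $[\langle u_m,u_n\rangle]_{n,m}$ of the polynomials
$u_n=(n+1+\alpha)^{1/2}\pi_n$ equals $I+R$, with
$|R_{nm}|\le C\varrho^{n+m}$.

If $\sum c_nu_n=0$ with $(c_n)\in\ell^2$, then multiplying by $E$ and looking
at the nonnegative powers of $z$ shows that all $c_n$ vanish. Thus $I+R$ is
injective, and it is invertible because $R$ is compact. Its inverse is $I+R'$
with $R'=-R+R(I+R)^{-1}R$, whence $|R'_{nm}|\le C\varrho^{n+m}$. Since the
polynomials are dense, the kernel is
\[
  \sum_nu_n(z)\ov{u_n(w)}+\sum_{n,m}R'_{nm}u_n(z)\ov{u_m(w)} .
\]
Let $|z|,|w|<1/\varrho$, and note that $|\pi_n(z)|\le C\max(r,|z|)^n$. The
second series converges locally uniformly. So does the first one if
$\min(|z|,|w|)<\varrho$. For $|z|,|w|>r$ the first series is continued by
\[
  \frac1{E(z)\ov{E(w)}}\Big(\frac{1+\alpha(1-z\ov w)}{(1-z\ov w)^2}
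  +\sum_n(n+1+\alpha)\big(z^n\ov{\varepsilon_n(w)}+\varepsilon_n(z)\ov w^n
  +\varepsilon_n(z)\ov{\varepsilon_n(w)}\big)\Big),
\]
where the sum again converges locally uniformly. This proves the first two
assertions.

When $\sigma$ is replaced by $\sigma_t$, the coefficient $e_j$ becomes
$t^je_j$, and the weight varies continuously in $L^1(\bD)$. The bounds for
$\pi_n$, $\varepsilon_n$ and $R_{nm}$ are uniform in $t$. Hence $R$ and
$(I+R)^{-1}$ are norm continuous in $t$, and all the series above converge
uniformly in $t$. This gives the last assertion.
\end{proof}

\begin{definition}
A weight is \emph{regular} if it equals $\omega_\sigma$, where $\sigma\ne0$
has a $C^\infty$ density.
\end{definition}
A regular weight is smooth and positive on $\ov\bD$. The function
$\Delta\log\omega$ is nonnegative, and it is not identically zero in $\bD$. If
$\omega_\sigma$ is regular, then so is $\omega_{\sigma_t}$ for $0<t\le1$.

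\section{Kernels with poles on the unit circle}
Throughout this section $\omega$ is regular and $k$ is the kernel of
$A^2(\omega)$. By Proposition \ref{prop:cont}, for $a\in\bT$ the function
$k_a$ is analytic near $\ov\bD$ except for a double pole at $a$.

\begin{theorem}\label{thm:boundary}
Let $n=1$ or $n=2$, and let $a_1,\ldots,a_n,z_1,\ldots,z_n$ be distinct points
of $\bT$. Then $\det[k(z_i,a_j)]_{i,j=1}^n\ne0$.
\end{theorem}
The proof occupies the rest of the section. Assume that the determinant is
zero. Then some linear combination $f\not\equiv0$ of the $k_{a_j}$ vanishes at
every $z_j$. With $p=\prod(z-a_j)$ and $q=\prod(z-z_j)$ we can write
\begin{equation}\label{fg}
  f=\frac{q\,g}{p^2},\qquad g\text{ analytic near }\ov\bD,\quad g\not\equiv0 .
\end{equation}
We let $W$ be a nonzero constant multiple of $q/p$. The constant will be
chosen below, according to the position of the points.

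\subsection{An integral identity}
Since $W$ has no zeros or poles in $\bD$, its real powers have analytic
branches there.
\begin{lemma}\label{lem:identity}
For $2<m\le3$ we have
\[
  \int_\bD\ov{W^{-m}}\,|f|^2\omega\,dA=0,
\]
and the integral converges absolutely.
\end{lemma}
\begin{proof}
The integrand is $O(|p|^{m-4}|q|^{2-m})$, which is integrable. For
$\epsilon>0$ put
\[
  F_\epsilon=fW^{-m}\prod_j\Big(\frac{z-z_j}{z-(1+\epsilon)z_j}\Big)^2 .
\]
Then $|F_\epsilon|\le|fW^{-m}|$ and $|F_\epsilon|\le C_\epsilon|p|^{m-2}$ in
$\bD$. In particular $F_\epsilon$ is bounded, so that for $0<t<1$
\[
  \int_\bD k_{ta_j}\ov{F_\epsilon}\,\omega\,dA=\ov{F_\epsilon(ta_j)} .
\]
The right hand side tends to $0$ as $t\to1$. On the left we have
$|k_{ta_j}(z)|\le C|z-a_j|^{-2}$ uniformly in $t$, so dominated convergence
applies. Hence $\int f\ov{F_\epsilon}\,\omega\,dA=0$. Now let $\epsilon\to0$
and use dominated convergence once more.
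\end{proof}

\subsection{Zeros which do not separate the poles}
Suppose that either $n=1$, or $n=2$ and $z_1,z_2$ lie on the same arc of
$\bT\setminus\{a_1,a_2\}$.

If $n=1$, we take $W$ to be a M\"obius map of $\bD$ onto the upper half-plane.
If $n=2$, there is a M\"obius map $s$ of $\bD$ onto the upper half-plane which
sends $\{a_1,a_2\}$ to $\{0,\infty\}$, and $z_1,z_2$ to positive numbers with
product $1$. We then take
\[
  W=\lambda-s-\frac1s,\qquad \lambda=s(z_1)+s(z_2)>2 .
\]
Recall that $s+1/s$ maps the upper half-plane conformally onto the complement
of $(-\infty,-2]\cup[2,\infty)$.

In both cases $W$ is real on $\bT$ and negative on some arc. In $\bD$ it omits
$(-\infty,0]$, and $W'\ne0$ there. Critical points on $\bT$ occur only for
$n=2$, at $s=\pm1$. They are simple, and $W>0$ at these points.

Let $Q\subset\bT$ be the finite set of zeros, poles and critical points of
$W$. The harmonic function $\theta=\arg W\in(-\pi,\pi)$ extends smoothly to
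$\ov\bD\setminus Q$, with boundary values in $\{0,\pm\pi\}$. The function
\[
  \mu=\Big|\frac{f\,W^{-1/4}}{W'}\Big|^2\omega
\]
is subharmonic in $\bD$ and smooth on $\ov\bD\setminus Q$. Since
$|\nabla\theta|=|W'/W|$, the real part of the identity in Lemma
\ref{lem:identity} with $m=5/2$ reads
\begin{equation}\label{case1}
  \int_\bD\cos\tfrac{5\theta}2\;|\nabla\theta|^2\mu\,dA=0 .
\end{equation}

Define $\phi=1-\cos\frac{5\theta}2$ where $|\theta|\le\frac{4\pi}5$, and
$\phi=0$ elsewhere. Then $\phi\ge0$, and $\nabla\phi$ is locally Lipschitz on
$\ov\bD\setminus Q$. Both $\phi$ and $\nabla\phi$ vanish on $\bT\setminus Q$.
Apply Green's formula to $\phi$ and $\mu$ on $\bD$, with discs of radius
$\delta$ about the points of $Q$ removed. On the small circular arcs we have
the following estimates.
\begin{itemize}
\item At a zero or pole of $W$, $\phi=O(1)$ and $\nabla\phi=O(\delta^{-1})$.
By \eqref{fg}, $\mu=O(\delta^{1/2})$ and $\nabla\mu=O(\delta^{-1/2})$.
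\item At a critical point, $\theta=O(\delta^2)$, so $\phi=O(\delta^4)$ and
$\nabla\phi=O(\delta^3)$. Also $\mu=O(\delta^{-2})$ and
$\nabla\mu=O(\delta^{-3})$.
\end{itemize}
The arcs have length $O(\delta)$, so the boundary terms tend to zero. As
$\phi\Delta\mu\ge0$, we obtain
\[
  \frac{25}4\int_{|\theta|<4\pi/5}\cos\tfrac{5\theta}2\;|\nabla\theta|^2\mu\,dA
  =\int_\bD\mu\,\Delta\phi\,dA\ge0 .
\]
On the rest of $\bD$ we have $2\pi\le\frac52|\theta|<\frac52\pi$, so the
cosine is positive. That set has interior points, because $W$ is negative on
an arc. Hence the integral in \eqref{case1} is positive, which is a
contradiction.

\subsection{Zeros which separate the poles}
It remains to consider $n=2$ with $z_1,z_2$ on different arcs of
$\bT\setminus\{a_1,a_2\}$. Now $W$ has a critical point inside the disc, and
the previous argument is not available.

Choose a M\"obius map $s$ of $\bD$ onto the upper half-plane which sends
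$\{a_1,a_2\}$ to $\{0,\infty\}$ and satisfies $s(z_1)s(z_2)=-1$. We use the
variable $\zeta=x+iy=\log s$ in the strip $\Sigma=\{0<y<\pi\}$, and take
\[
  W=\sinh\zeta+\kappa,\qquad \kappa=-\tfrac12\big(s(z_1)+s(z_2)\big)\in\bR .
\]
In this subsection all derivatives refer to $\zeta$. Thus
\[
  \re W=\sinh x\cos y+\kappa,\qquad \im W=\cosh x\sin y>0,\qquad
  W'=\cosh\zeta .
\]
Let $\mu$ be the function $|g|^2\omega$ transplanted to $\Sigma$. Since
$dz/d\zeta$ is a constant multiple of $p(z)$, the function $\mu$ is smooth on
$\ov\Sigma$, and $\mu$ and $\nabla\mu$ are bounded. For the same reason,
\eqref{fg} shows that $|f|^2\omega\,|dz/d\zeta|^2$ is a constant multiple of
$|W|^2\mu$. The imaginary part of the identity in Lemma \ref{lem:identity}
with $m=3$ therefore becomes
\begin{equation}\label{case2}
  \int_\Sigma u\,\mu\,dx\,dy=0,\qquad u=\im\frac{W}{\ov W^{\,2}} .
\end{equation}

The key to the proof is the following pointwise inequality. We regard complex
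functions as vector fields, so that $\Div Y=2\re\partial_\zeta Y$.
\begin{lemma}\label{lem:key}
Put $S=\sin^2y$ and
\[
  \phi=\frac{S\,\im W}{|W|^2},\qquad Y=\frac{iS^2\,\ov{W'}}{W\,\ov W^{\,2}} .
\]
Then $\phi>0$ in $\Sigma$, and
\[
  2u\ \ge\ \Delta\phi+2\kappa\Div Y+\kappa^2\frac{|Y|^2}{\phi} .
\]
\end{lemma}
\begin{proof}
We have $\phi=\im(S/\ov W)$. The function $1/\ov W$ is harmonic, and
$\partial_y(1/\ov W)=i\cosh\ov\zeta/\ov W^{\,2}$. Hence
\[
  \Delta\frac S{\ov W}
  =\frac{2\cos2y\,(\sinh\ov\zeta+\kappa)+2i\sin2y\,\cosh\ov\zeta}{\ov W^{\,2}}
  =\frac{2(\sinh\zeta+\kappa\cos2y)}{\ov W^{\,2}}
  =\frac{2(W-2\kappa S)}{\ov W^{\,2}} .
\]
Taking imaginary parts gives
\begin{equation}\label{lap}
  \Delta\phi=2u-\frac{8\kappa\,\phi\,\re W}{|W|^2}.
\end{equation}
Next, $\partial_\zeta S=-i\sin y\cos y$, so that
\[
  \partial_\zeta Y
  =\frac S{|W|^4}\Big(2\sin y\cos y\;W\,\ov{W'}-iS|W'|^2\Big).
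\]
Since $\re(W\ov{W'})=\cosh x\,(\sinh x+\kappa\cos y)$, it follows that
\begin{equation}\label{div}
  \Div Y=\frac{4S\cosh x\sin y}{|W|^4}\big(\sinh x\cos y+\kappa\cos^2y\big)
  =\frac{4\phi}{|W|^2}\big(\re W-\kappa S\big).
\end{equation}
From \eqref{lap} and \eqref{div} we get
\[
  2u=\Delta\phi+2\kappa\Div Y+\frac{8\kappa^2\phi\,S}{|W|^2}.
\]
Finally $|W'|^2=\cosh^2x-S$, and therefore
\[
  \frac{|Y|^2}{\phi}=\frac{\phi\,S}{|W|^2}\cdot\frac{|W'|^2}{\cosh^2x}
  \le\frac{\phi\,S}{|W|^2}. \qedhere
\]
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:boundary}]
The function $W$ has two zeros in $\ov\Sigma$. They are simple and lie on
$\partial\Sigma$. Let $\Sigma_\delta$ be the part of $\Sigma$ where
$|x|<1/\delta$ and the distance to these zeros exceeds $\delta$.

On the horizontal parts of $\partial\Sigma_\delta$ the quantities $\phi$,
$\nabla\phi$ and $Y$ vanish. On the vertical sides they are
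$O(e^{-1/\delta})$. On the two small semicircles they are bounded, because
$\sin y\le\delta$ and $|W|\ge c\delta$ there. So if we multiply the inequality
of Lemma \ref{lem:key} by $\mu$ and integrate by parts, the boundary terms
tend to zero with $\delta$:
\[
  2\int_{\Sigma_\delta}u\mu\,dx\,dy\ \ge\
  \int_{\Sigma_\delta}\Big(\phi\,\Delta\mu-2\kappa\,Y\cdot\nabla\mu
  +\kappa^2\frac{|Y|^2}{\phi}\mu\Big)dx\,dy+o(1).
\]
Off the finitely many zeros of $g$ we have $\Delta\log\mu=\Delta\log\omega$.
By \eqref{square} with $X=\kappa Y/\phi$, the last integrand is at least
$\phi\,\mu\,\Delta\log\omega$. Letting $\delta\to0$ we arrive at
\[
  2\int_\Sigma u\mu\,dx\,dy\ \ge\
  \int_\Sigma\phi\,\mu\,\Delta\log\omega\,dx\,dy\ >\ 0 .
\]
This contradicts \eqref{case2}.
\end{proof}

\section{Univalence results}

\subsection{Regular weights}
We now move the four points into the disc. Injectivity on the boundary is not
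enough for this, as the map $s^{2+\epsilon}$ of a half-plane shows. We rule
out such an overlap by deforming the weight.

\begin{proposition}\label{prop:regular}
If $\omega$ is regular, then the kernel of $A^2(\omega)$ is
$2$-nondegenerate.
\end{proposition}
\begin{proof}
Let $\omega=\omega_\sigma$ have kernel $k$, and let $L_t$ be as in \S2.3.

\emph{Step 1: $L_t$ has no zeros in $\ov\bD\times\ov\bD$.} For $t=0$ this is
clear from \eqref{L0}. For $t>0$ there are no zeros on $\bT\times\bT$, by
Proposition \ref{prop:cont} and Theorem \ref{thm:boundary} with $n=1$. Hence
for $w\in\bT$ the number of zeros of $L_t(\cdot,w)$ in $\bD$ does not depend
on $t$, and so it is zero. Now fix $z\in\ov\bD$ and repeat the argument in the
second variable.

\emph{Step 2: $k_a/k_b$ is univalent in $\bD$ for distinct $a,b\in\bT$.}
Consider
\[
  \psi(z)=\frac{(1-z\ov b)^2L_t(z,a)}{(1-z\ov a)^2L_t(z,b)}
\]
as a map of $\ov\bD$ into the Riemann sphere. By Step 1 it is jointly
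continuous in $(z,t,a,b)$. It takes the value $0$ only at $b$, and the value
$\infty$ only at $a$.

Let $t>0$. By Theorem \ref{thm:boundary} with $n=2$, the map $\psi$ is
injective on $\bT$, so $\Gamma=\psi(\bT)$ is a Jordan curve. By the argument
principle, the number of solutions of $\psi=v$ in $\bD$ is constant as $v$
runs through either component of the complement of $\Gamma$. If $v_0$ and
$v_1$ lie in different components, then $(\psi-v_1)/(\psi-v_0)$ has winding
number $\pm1$ along $\bT$. Thus the two constants are $N$ and $N+1$, for some
integer $N=N(t,a,b)\ge0$. By Rouch\'e's theorem the numbers of solutions for
$v_0$ and $v_1$ are stable under small changes of $(t,a,b)$. Therefore $N$ is
constant on the connected set $(0,1]\times\{(a,b)\in\bT^2:a\ne b\}$.

For $t=0$, $a=1$ and $b=-1$, formula \eqref{L0} gives
\[
  \psi(z)+1=\frac{2\big(1+\alpha+(1-\alpha)z^2\big)}{(1-z)^2L_0(z,-1)} .
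\]
Since $\alpha>0$, this function has no zeros in $\ov\bD$. By continuity $\psi$
omits the value $-1$ on $\ov\bD$ also for small $t>0$, and hence $N=0$. So for
$t=1$ every value off $\Gamma$ is taken at most once in $\bD$. Since $\psi$ is
an open map and $\Gamma$ is nowhere dense, $\psi$ is univalent.

\emph{Step 3: conclusion.} Let $a_1\ne a_2$ lie in $\bD$ and let $z_1\ne z_2$
lie on $\bT$. By Step 2, $k_{z_1}/k_{z_2}$ takes different values at $a_1$ and
$a_2$. Taking complex conjugates, we see that $k_{a_1}/k_{a_2}$ takes
different values at $z_1$ and $z_2$. This quotient is analytic near $\ov\bD$
by Step 1. Being injective on $\bT$, it is univalent in $\bD$ by the argument
principle.

Consequently $\cD_k\ne0$ at all points of $\bD^4$ with $a_1\ne a_2$, and by
symmetry also at those with $z_1\ne z_2$. The remaining points form a set of
complex codimension two, which cannot contain a non-empty zero set of an
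analytic function.
\end{proof}

\subsection{The general theorem}
It is convenient to state the main result first in a form which does not
mention kernels.

\begin{theorem}\label{thm:main}
Let $\nu$ be an integrable logarithmically subharmonic weight. Let $p$ and $q$
be polynomials of degree two with all their zeros in $\bD$. Then there is a
polynomial $h$ such that
\[
  \int_\bD q\,\ov{p\,h}\;\nu\,dA\ne0 .
\]
\end{theorem}
\begin{proof}
We first show that the kernel of $P^2(\nu)$ is $2$-nondegenerate, by applying
Proposition \ref{prop:limit} four times. A related approximation of weights is
used in \cite{HJS}. In each step the kernels are locally uniformly bounded by
\eqref{eval}.

\emph{Step 1: $A^2(\omega)$, where $\log\omega$ is smooth and subharmonic near
$\ov\bD$.} With $\rho=\frac14\Delta\log\omega$ we can write
\[
  \omega(z)=|G(z)|^2\exp\int_\bD\log|z-c|^2\rho(c)\,dA(c),
\]
where $G$ is analytic and zero-free in $\bD$. Choose nonzero nonnegative
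functions $\rho_j\in C_c^\infty(\bD)$ which tend to $\rho$ in $L^2(\bD)$, and
let $\omega_j$ be the regular weight defined by $\rho_j\,dA$. Then
$|G|^2\omega_j/\omega\to1$ uniformly in $\bD$. The kernels of
$A^2(|G|^2\omega_j)$ are $2$-nondegenerate by Proposition \ref{prop:regular}.
Hence so is the kernel of $A^2(\omega)$.

\emph{Step 2: $A^2(\omega)$, for any integrable logarithmically subharmonic
$\omega$.} Let $r_j<1$ increase to $1$. Convolving $\log\omega$ with a radial
mollifier gives a weight $\omega_j\ge\omega$ whose logarithm is smooth and
subharmonic near $r_j\ov\bD$. We can make $\omega_j$ as close to $\omega$ in
$L^1(r_j\bD)$ as we wish. In view of \eqref{eval}, we may arrange that
\[
  \int_{r_j\bD}|f|^2\omega_j\,dA\le\Big(1+\frac1j\Big)\int_\bD|f|^2\omega\,dA,
  \qquad f\in A^2(\omega).
\]
Let $\cH_j$ be the Bergman space of $\omega_j$ on $r_j\bD$. After a dilation,
Step 1 applies to it. Condition (a) is the above inequality, and (b) follows
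from Fatou's lemma.

\emph{Step 3: adding a boundary term.} Let $\omega$ be a bounded
logarithmically subharmonic weight. Let $F$ be an outer function in the Hardy
space $H^2$ with $1/F$ bounded. Consider the space $\cH(\omega,F)=H^2/F$ with
the norm
\[
  \|f\|^2=\int_\bD|f|^2\omega\,dA+\|fF\|_{H^2}^2 .
\]
The weights $\omega_j=\omega+(j+1)|z|^{2j}|F|^2$ are covered by Step 2. If
$fF=\sum c_nz^n$, then
\[
  (j+1)\int_\bD|z|^{2j}|fF|^2dA=\sum_n\frac{j+1}{j+1+n}|c_n|^2 .
\]
Hence for every analytic $f$ the norms in $A^2(\omega_j)$ increase to the norm
in $\cH(\omega,F)$, finite or not. This gives (a) and (b), so the kernel of
$\cH(\omega,F)$ is $2$-nondegenerate. The norm of this space is equivalent to
$\|fF\|_{H^2}$. By Beurling's theorem, the polynomials are dense in it.

\emph{Step 4: $P^2(\nu)$.} With $r_j$ as in Step 2, put $\nu_j(z)=\nu(r_jz)$.
These weights are bounded, and $\epsilon_j=\|\nu-\nu_j\|_{L^1(dA)}\to0$. Let
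$F_j$ be the outer function with
\[
  |F_j(\xi)|^2=\frac1j+\int_\bD\frac{1-|z|^2}{|\xi-z|^2}\,
  |\nu(z)-\nu_j(z)|\,dA(z),\qquad\xi\in\bT,
\]
and let $\cH_j=\cH(\nu_j,F_j)$. If $f$ is a polynomial, then $|f|^2$ is
dominated by its Poisson integral. It follows that
\[
  \|f\|_{P^2(\nu)}^2\le\|f\|_{\cH_j}^2
  \le\|f\|_{P^2(\nu)}^2+\Big(2\epsilon_j+\frac1j\Big)\sup_\bD|f|^2 .
\]
The second inequality gives (a). The first shows that $\cH_j$ is contractively
contained in $P^2(\nu)$, and (b) follows by weak compactness. Thus the kernel
$k$ of $P^2(\nu)$ is $2$-nondegenerate.

To finish, let $a_1,a_2$ be the zeros of $p$ and $z_1,z_2$ those of $q$. The
orthogonal complement in $P^2(\nu)$ of the polynomial multiples of $p$ is
spanned by
\[
  k_{a_1}\quad\text{and}\quad\frac{k_{a_2}-k_{a_1}}{\ov a_2-\ov a_1}.
\]
Apply to these two functions the functionals
\[
  f\mapsto f(z_1)\quad\text{and}\quad f\mapsto\frac{f(z_2)-f(z_1)}{z_2-z_1},
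\]
reading difference quotients as derivatives when the points coincide. The
resulting matrix has determinant $\cD_k(z_1,z_2;a_1,a_2)\neq0$. Both
functionals annihilate $q$, so $q$ does not belong to this orthogonal
complement.
\end{proof}

We note first a consequence for single kernel functions. The case $\gamma=0$
is the known absence of zeros mentioned in the Introduction.
\begin{corollary}\label{cor:zerofree}
Let $\omega$ be a logarithmically subharmonic weight, let
$\cH\subset A^2(\omega)$ be admissible, and let $0\le\gamma\le1$. Then the
reproducing kernel of $\cH$ with respect to the equivalent norm of
$L^2(|z|^{-\gamma}\omega\,dA)$ has no zeros.
\end{corollary}
\begin{proof}
Suppose that this kernel satisfies $k_a=(z-c)g$ for some $a,c\in\bD$. Then
$g\in\cH\setminus\{0\}$, and $k_a$ is orthogonal to $(z-a)hg$ for all
polynomials $h$. With $\nu=|z|^{1-\gamma}|g|^2\omega$, this means that
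\[
  0=\int_\bD(z-c)\ov{(z-a)h(z)}\,\frac{\nu(z)}{|z|}\,dA
  =2\int_\bD(z^2-c)\ov{(z^2-a)h(z^2)}\,\nu(z^2)\,dA .
\]
By symmetry, the last integral also vanishes when $h(z^2)$ is replaced by an
odd polynomial. The weight $\nu(z^2)$ is integrable and logarithmically
subharmonic, so this contradicts Theorem \ref{thm:main}.
\end{proof}

\begin{theorem}\label{thm:kernel}
Let $\omega$ be a logarithmically subharmonic weight, let
$\cH\subset A^2(\omega)$ be admissible with kernel $k$, and let $a,b\in\bD$.
Then every nonzero $f\in\cH\ominus(z-a)(z-b)\cH$ has at most one zero in
$\bD$, counting multiplicity. In particular, the functions
\[
  \frac{k(z,a)}{k(z,b)}\quad(a\ne b)\qquad\text{and}\qquad
  \frac{\partial}{\partial\ov b}\log k(z,b)
\]
are analytic and univalent in $\bD$.
\end{theorem}
\begin{proof}
Let $p=(z-a)(z-b)$. If $f$ has two zeros, then $f=qg$ with $q$ as in Theorem
\ref{thm:main} and $g\in\cH\setminus\{0\}$. For every polynomial $h$,
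\[
  \int_\bD q\,\ov{ph}\,|g|^2\omega\,dA=\langle f,phg\rangle=0 .
\]
This contradicts Theorem \ref{thm:main} with $\nu=|g|^2\omega$.

By Corollary \ref{cor:zerofree}, $k_b$ has no zeros. The last assertion
follows by applying the first one to $k_a-\lambda k_b$ and to
$\partial_{\ov b}k_b-\lambda k_b$, for $\lambda\in\bC$. These functions are
nonzero, since they are not orthogonal to $(z-b)k_b$.
\end{proof}

\subsection{Sharpness}
In the following examples $t$ stands for $z\ov a$, and $|a|$ is close to $1$.
\begin{example}
\phantom{}
\begin{enumerate}[label=\alph*)]
\item For the weight $|z|^{-2\epsilon}$, $0<\epsilon<1$, we have
\[
  k_a=\frac{1-\epsilon(1-t)}{(1-t)^2},\qquad
  k_a+k_{-a}=2\,\frac{1-\epsilon+(1+\epsilon)t^2}{(1-t^2)^2}.
\]
The second function has two zeros in $\bD$, however small $\epsilon$ is. So
logarithmic subharmonicity cannot be relaxed in this way in Theorem
\ref{thm:kernel}. The first function has a zero when $\epsilon>1/2$, so the
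bound $\gamma\le1$ in Corollary \ref{cor:zerofree} is optimal.
\item For the standard weight $(1-|z|^2)^\epsilon$, $\epsilon>0$, the quotient
$k_a/k_{-a}=\big(\frac{1+t}{1-t}\big)^{2+\epsilon}$ is not univalent.
\item For $\omega=1$ and $\eta=e^{2\pi i/3}$, the function
\[
  k_a+k_{\eta a}+k_{\eta^2a}=3\,\frac{1+2t^3}{(1-t^3)^2}
\]
has three zeros in $\bD$. Thus $3\times3$ minors can vanish.
\item The positive definite kernel given by
\[
  k_a=\frac{1-t^3}{(1-t)^2}=\frac3{1-t}-2-t
\]
has the form \eqref{structure}. Here $k_0=1$, and $k_a$ has a critical point
at $t=1-\sqrt3$. So \eqref{structure} alone does not imply univalence.
\end{enumerate}
\end{example}

\section{Extremal functions}
We can now answer part (i) of the problem from the Introduction.
\begin{corollary}\label{cor:extremal}
If $\omega$ is a logarithmically subharmonic reproducing weight, then
$\varphi_a$ is univalent for every $a\in\bD$. Moreover, $G_{Z\cup\{a\}}/G_Z$
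is univalent for every zero sequence $Z$ of $A^2$, finite or infinite, and
every $a\in\bD$.
\end{corollary}
\begin{proof}
Both $1$ and $\varphi_a$ are orthogonal to $z(z-a)P^2(\omega)$, and
$\varphi_a$ is not constant. By Theorem \ref{thm:kernel}, $\varphi_a-\lambda$
has at most one zero for each $\lambda\in\bC$.

Since $G_Z$ vanishes exactly on $Z$ \cite{H}, division by $G_Z$ maps $I_Z$
isometrically onto $A^2(|G_Z|^2)$. The same argument applies in this space to
the functions $1$ and $G_{Z\cup\{a\}}/G_Z$.
\end{proof}

Because Theorem \ref{thm:main} is stated for arbitrary weights, it also
applies to some nonlinear extremal problems.
\begin{corollary}
Let $\omega$ be a logarithmically subharmonic weight, let $2\le\beta<\infty$,
and let $a\ne b$ lie in $\bD$. Suppose that $f\not\equiv0$ is analytic, that
$\int|f|^\beta\omega\,dA$ is finite, and that $f$ minimizes this integral
among analytic functions with the same values at $a$ and $b$. Then $f$ has at
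most one zero in $\bD$.
\end{corollary}
\begin{proof}
Let $p=(z-a)(z-b)$, and suppose that $f=qg$ with $q$ as in Theorem
\ref{thm:main}. For every polynomial $h$ and every $\epsilon\in\bC$, the
function $f+\epsilon phg$ is a competitor. Differentiating at $\epsilon=0$
gives $\int q\,\ov{ph}\,\nu\,dA=0$, where $\nu=|f|^{\beta-2}|g|^2\omega$. This
weight is integrable and logarithmically subharmonic, contrary to Theorem
\ref{thm:main}.
\end{proof}

\section{Quotients of canonical divisors which are not starlike}
Part (ii) of the problem has a negative answer, already for weights coming from
finitely many zeros.
\begin{theorem}\label{thm:star}
For every $a\in\bD$ there is a finite set $Z\subset\bD$ such that the image of
$\bD$ under $G_{Z\cup\{a\}}/G_Z$ is not star-shaped with respect to any of its
points.
\end{theorem}
We use the fact from \cite{H} that for finite $Z$ the function $G_Z$ is
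analytic near $\ov\bD$, and has no zeros in $\ov\bD$ other than $Z$. Fix $a$,
and let $\Psi_Z$ be the set of all functions
\[
  \lambda_0+\lambda_1G_{Z\cup\{a\}}/G_Z,\qquad \lambda_0,\lambda_1\in\bC,\
  \lambda_1\ne0 .
\]
Equivalently, these are the non-constant quotients $f/G_Z$ with $f$ in the
two-dimensional space $V_Z=I_Z\ominus z(z-a)I_Z$. They are analytic near
$\ov\bD$, and univalent in $\bD$ by Corollary \ref{cor:extremal}. The next
lemma describes the effect of one more zero. Put
\[
  \tau=\frac{17+6i}{25}.
\]

\begin{lemma}\label{lem:turn}
Let $Z$ be finite, $\psi\in\Psi_Z$ and $\xi\in\bT$. For small $d>0$ let
$c=(1-d)\xi$ and $\xi_\pm=\xi e^{\mp id}$. There are functions
$\psi_d\in\Psi_{Z\cup\{c\}}$ such that, as $d\to0$:
\begin{enumerate}[label=(\roman*)]
\item $\psi_d\to\psi$ uniformly near each point of
$\ov\bD\setminus(Z\cup\{\xi\})$,
\item $\psi_d(\xi_\pm)\to\psi(\xi)$, and
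\[
  \xi_+\psi_d'(\xi_+)\to\tau\,\xi\psi'(\xi),\qquad
  \xi_-\psi_d'(\xi_-)\to\ov\tau\,\xi\psi'(\xi).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $k$ be the kernel of $I_Z$ and write $G=G_Z$. If $P$ is the monic
polynomial with zero set $Z$, then $I_Z=P\cdot A^2(|P|^2)$. By Proposition
\ref{prop:cont}, $L(z,w)=(1-z\ov w)^2k(z,w)$ is analytic in $(z,\ov w)$ near
$\ov\bD\times\ov\bD$, and $L(\xi,\xi)=1$.

The orthogonal projection of $I_Z$ onto $I_{Z\cup\{c\}}$ is
\[
  \Pi f=f-\frac{f(c)}{k(c,c)}k_c .
\]
It maps $V_Z$ into $V_{Z\cup\{c\}}$, and it maps $G$ to a multiple of
$G_{Z\cup\{c\}}$. Put
\[
  R(z)=\frac{G(c)k(z,c)}{G(z)k(c,c)}
  =\frac{(1-|c|^2)^2}{(1-z\ov c)^2}\cdot\frac{G(c)L(z,c)}{G(z)L(c,c)},
\]
so that $\Pi G=(1-R)G$, and define
\[
  \psi_d=\frac{\Pi(\psi G)}{\Pi G}=\psi(c)+\frac{\psi-\psi(c)}{1-R}.
\]
Near the points in (i) we have $R\to0$ uniformly. This proves (i). It also
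shows that for small $d$ the function $\psi_d$ is well defined and
non-constant, so it belongs to $\Psi_{Z\cup\{c\}}$.

Now let $z=\xi e^{-d\eta}$, with $\eta$ in a small neighborhood of $i$ or of
$-i$. Uniformly in such $\eta$,
\[
  R(z)\to\frac4{(\eta+1)^2},\qquad
  \frac{\psi(z)-\psi(c)}d\to-\xi\psi'(\xi)(\eta-1).
\]
Consequently
\[
  \frac{\psi_d(\xi e^{-d\eta})-\psi(c)}d\to
  -\xi\psi'(\xi)\,\frac{(\eta+1)^2}{\eta+3}.
\]
In particular $\psi_d(z)\to\psi(\xi)$. Differentiating with respect to $\eta$
gives
\[
  z\psi_d'(z)\to\xi\psi'(\xi)\Big(1-\frac4{(\eta+3)^2}\Big).
\]
The last factor equals $\tau$ at $\eta=i$ and $\ov\tau$ at $\eta=-i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:star}]
Call a finite list of pairs $(v_j,n_j)\in\bC^2$ \emph{attainable} if it is a
limit of lists of the form $\big(\psi(\xi_j),\xi_j\psi'(\xi_j)\big)$, where
$\psi\in\Psi_Z$ for some finite set $Z$ and the $\xi_j$ are distinct points of
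$\bT$. By Lemma \ref{lem:turn}, a list remains attainable when one entry
$(v,n)$ is replaced by the two entries $(v,\tau n)$ and $(v,\ov\tau n)$.
Entries can of course be deleted.

Start with $Z=\emptyset$ and an attainable list $(v,n),(v',n')$ with $v\ne v'$
and $nn'\ne0$. After six rounds of splitting we find that the six pairs
\begin{equation}\label{six}
  (v,\gamma n),\quad(v',\gamma n'),\qquad
  \gamma\in\{\tau^6,|\tau|^6,\ov\tau^{\,6}\},
\end{equation}
form an attainable list. Since $\pi/12<\arg\tau<\pi/6$, the origin is an
interior point of the triangle with vertices $\tau^6,|\tau|^6,\ov\tau^{\,6}$.

Let $(\psi_l)$ be a sequence of functions which realizes \eqref{six} in the
limit. Suppose that every $\psi_l(\bD)$ is star-shaped with respect to some
point $w_l\in\psi_l(\bD)$. The classical criterion for starlikeness, applied
after composing with an automorphism of $\bD$, gives
\[
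  \re\Big[\big(\psi_l(\xi)-w_l\big)\,\ov{\xi\psi_l'(\xi)}\Big]\ge0,
  \qquad\xi\in\bT .
\]
If $w_l$ does not tend to $v$, we can pass to a subsequence along which
$|v-w_l|$ is bounded below and $(v-w_l)/|v-w_l|$ tends to a unit vector $e$.
Dividing the last inequality by $|v-w_l|$ and passing to the limit, we get
$\re(e\,\ov{\gamma n})\ge0$ for all three values of $\gamma$. This is
impossible, so $w_l\to v$. In the same way $w_l\to v'$, which is a
contradiction.

Hence some $\psi_l(\bD)$ is not star-shaped. This domain is the image of
$(G_{Z\cup\{a\}}/G_Z)(\bD)$ under a similarity, for some finite set $Z$.
\end{proof}

\begin{remark}
Five zeros are enough to destroy starlikeness with respect to the origin. For
the function \eqref{flat} there is a point of $\bT$ where
$z\varphi_a'/\varphi_a$ is positive. By Lemma \ref{lem:turn}, each new zero
multiplies this quantity, at a nearby point, by a factor as close to $\tau$ as
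we please. Finally, $\re\tau^5<0$.
\end{remark}

\begin{question}
Our proof uses that $\varphi_a-\lambda$ is a combination of two kernel
functions, which is special to the exponent $2$. Is the quotient
$G_{Z\cup\{a\}}/G_Z$ of canonical divisors of $A^p$ univalent for every
$0<p<\infty$?
\end{question}

\end{document}
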